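\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CF}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\w}{\mathbf{w}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\cl}{cl}

\title[Weight conjectures for Parker--Semeraro systems]{A short proof of six weight conjectures for Parker--Semeraro fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

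\begin{document}

\begin{abstract}
Kessar, Semeraro, Serwene and Tuvay verified six weight conjectures for the saturated fusion systems $\CF$ with $O_p(\CF)=1$ on a Sylow $p$-subgroup of $G_2(p)$, $p$ odd. We give a short proof by hand. For $p\geq 5$ it does not use the list of these systems, and it shows that the hypothesis $O_p(\CF)=1$ can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CF$ be a saturated fusion system on a finite $p$-group $S$ and let $\alpha$ be an $\CF$-compatible family. Kessar, Linckelmann, Lynd and Semeraro \cite{KLLS} study integers $\w(\CF,\alpha)$, $\m(\CF,\alpha)$ and $\m(\CF,\alpha,d)$, whose definitions for trivial $\alpha$ are recalled in Section~2. We consider six of their conjectures, in the form adopted in \cite{KSST}. Write $\cl(G)$ for the number of conjugacy classes of a finite group $G$.

\begin{Conjecture}\label{conj}
Let $|S|=p^a$.
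\begin{enumerate}[\rm(i)]
\item $\m(\CF,\alpha)\leq |S|$.
\item If $S$ has sectional rank $s$, then $\w(\CF,\alpha)\leq p^s$.
\item None of the integers $\m(\CF,\alpha,d)$ is negative.
\item Unless $S$ is abelian, there is $d\neq a$ with $\m(\CF,\alpha,d)\neq 0$.
\item If $p^r$ is the least degree of a non-linear irreducible character of $S$, then $r=\min\{i>0 : \m(\CF,\alpha,a-i)\neq 0\}$.
\item $\m(\CF,\alpha)\leq \cl(S)\,\w(\CF,\alpha)$ and $\m(\CF,\alpha)\leq \cl([S,S])\,\m(\CF,\alpha,a)$.
\end{enumerate}
\end{Conjecture}

For a block, the weight conjectures of Alperin and Robinson turn these statements into familiar ones, among them Brauer's $k(B)$- and height zero conjectures. Conjecture~\ref{conj} also makes sense for exotic systems. The Ruiz--Viruel systems are treated in \cite{KLLSa} and the Benson--Solomon systems in \cite{LS,S23}.

Now let $p$ be odd and let $S$ be a Sylow $p$-subgroup of $G_2(p)$. The saturated fusion systems on $S$ with $O_p(\CF)=1$ were determined by Parker and Semeraro \cite{PS18}, and $27$ of them are exotic. The main theorem of Kessar, Semeraro, Serwene and Tuvay \cite[Theorem~1.2]{KSST} states that they all satisfy Conjecture~\ref{conj} for trivial $\alpha$. We prove the following, which contains that theorem.

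\begin{Theorem}\label{main}
Let $p$ be an odd prime and let $\CF$ be a saturated fusion system on a Sylow $p$-subgroup of $G_2(p)$. If $p=3$, assume that $O_3(\CF)=1$. Then all six parts of Conjecture~\ref{conj} hold for $\CF$ and the trivial family.
\end{Theorem}

The proof in \cite{KSST}, the only earlier one known to us, tabulates the invariants of every system in the classification. This takes explicit orbit calculations for $p\geq 7$ and computer calculations for $p\leq 7$. We avoid the exact values. For $p\geq 5$, each $\m(\CF,0,d)$ is a sum of non-negative terms attached to a single subgroup of $S$ (Proposition~\ref{formula}). The only terms which are hard to estimate come from a subgroup of $\GSp_4(p)$. We control them without identifying that subgroup, by observing that its Sylow $p$-subgroups fix distinct lines.

Several preparatory steps are taken from earlier work and are proved again here. The cancellation in Lemma~\ref{cancel} is that of \cite[Section~2]{KSST}, and Proposition~\ref{formula} is a uniform version of its use in \cite[Section~5]{KSST}. Lemma~\ref{natural} appears in dimension $2$ in \cite{KLLSa,KSST} and for $\SL_3(5)$ in \cite{KSST}. The centric-radical subgroups were described in \cite{vB,KSST}. The new ingredients are Section~3, the estimates derived from it, and the argument for $p=3$. Apart from the structure of $S$, we quote two facts from \cite{PS18}, both also used in \cite{KSST}: the candidates for essential subgroups when $p\geq 5$, and the identification of $\CF$ when $p=3$. The application of the tables in \cite{KSST} to the ordinary weight conjecture for particular blocks is not considered here.

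Section~2 gives the definitions and two cancellation lemmas. Section~3 deals with subgroups of $\GSp_4(p)$, and Section~4 applies the results to weights. The proof of Theorem~\ref{main} is finished in Section~5.

\section{Background on fusion systems}

We use the language of \cite{AKO}. Fix an algebraically closed field $k$ of characteristic $p$. For a finite group $G$, let $\ell(G)$ be the number of classes of $p'$-elements and $z(G)$ the number of projective simple $kG$-modules. We need the following standard facts.
\begin{enumerate}
\item[(Z1)] If $G$ is a $p'$-group, then $z(G)=\ell(G)=\cl(G)$. Otherwise $z(G)\leq\ell(G)-1$ and $z(G)\leq |G|/p^2$, because projective modules have dimension divisible by $p$.
\item[(Z2)] If $O_p(G)\neq 1$, then $z(G)=0$.
\item[(Z3)] If $\SL_n(p)\leq G\leq\GL_n(p)$, then $z(G)=|\det G|\leq p-1$. The modules counted are the extensions of the Steinberg module.
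\item[(Z4)] If $G$ has a Sylow $p$-subgroup $U$ of order $p$, then $\ell(G)=z(G)+\ell(N_G(U))$. Indeed, a block with defect group $U$ has as many simple modules as its Brauer correspondent \cite{Da}.
\end{enumerate}
We also use that any two distinct Sylow $p$-subgroups of $\GL_2(p)$ generate $\SL_2(p)$.

If $G$ acts on a finite set $Y$, with stabilisers $G_y$, put
\[
z(G,Y)=\sum_{y\in Y/G}z(G_y),\qquad w(G,Y)=\sum_{\sigma}(-1)^{|\sigma|}z(G_\sigma,Y).
\]
Here $\sigma$ runs over the $G$-classes of chains $1=A_0<\dots<A_r$ of $p$-subgroups with all $A_i$ normal in $A_r$, and $|\sigma|=r$. If $G$ has a Sylow $p$-subgroup $U$ of order $p$, then
\begin{equation}\label{two}
w(G,Y)=z(G,Y)-z(N_G(U),Y).
\end{equation}

Let $\CF$ be a saturated fusion system on $S$. For $P\leq S$ let $\Irr^d(P)$ be the set of $\mu\in\Irr(P)$ with $|P|/\mu(1)=p^d$, and put $\w_P(d)=w(\Out_\CF(P),\Irr^d(P))$. The integers $\m(\CF,0,d)$, $\m(\CF,0)$ and $\w(\CF,0)$ attached to the trivial family are, respectively,
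\[
\m_d=\sum_P\w_P(d),\qquad \m=\sum_{d\geq 0}\m_d,\qquad \w=\sum_P z(\Out_\CF(P)),
\]
where $P$ runs over the $\CF$-classes of subgroups which are both $\CF$-centric and $\CF$-radical. We always write $E=\Out_\CF(S)$. This is a $p'$-group, so $\w_S(d)=z(E,\Irr^d(S))$.

\begin{Lemma}\label{cancel}
Let $P$ be an $\Aut_\CF(S)$-invariant subgroup of index $p$ in $S$ with $C_S(P)\leq P$. Put $G=\Out_\CF(P)$, $U=\Out_S(P)$ and $N=N_G(U)$. Let $I_P^d$ be the set of characters in $\Irr^d(S)$ which are induced from $P$. Then $U$ is a Sylow $p$-subgroup of $G$ of order $p$, restriction induces $E\cong N/U$, and
\[
\w_P(d)=z(G,\Irr^d(P))-z(E,I_P^d).
\]
If $P$ is not $\CF$-radical, then both sides are zero.
\end{Lemma}

\begin{proof}
Being normal in $S$, the subgroup $P$ is fully normalised. So it is $\CF$-centric, and $U\cong S/P$ is a Sylow $p$-subgroup of $G$. Restriction maps $\Aut_\CF(S)$ onto $N_{\Aut_\CF(P)}(\Aut_S(P))$ by the extension axiom, and its kernel lies in $\Inn(S)$ by \cite[A.8]{BLO}. Hence $E\cong N/U$.

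By (Z2), characters fixed by $U$ contribute nothing to $z(N,\Irr^d(P))$. Induction is an $E$-equivariant bijection from the set of regular $U$-orbits on $\Irr^d(P)$ to $I_P^d$. If $\mu$ induces to $\chi\in I_P^d$, then $N_\mu\cong N_\mu U/U\cong E_\chi$. Thus $z(N,\Irr^d(P))=z(E,I_P^d)$, and \eqref{two} gives the formula. If $P$ is not $\CF$-radical, then $G=N$.
\end{proof}

\begin{Lemma}\label{natural}
Let $M$ be an $\F_p$-space of finite dimension at least $2$ and let $\SL(M)\leq G\leq \GL(M)$. Then $w(G,M)=0$.
\end{Lemma}

\begin{proof}
An alternating sum whose terms depend only on the conjugacy class of $G_\sigma$ is unchanged if normal chains are replaced by chains of radical $p$-subgroups \cite[Proposition~3.3]{KR}. The radical $p$-subgroups of $G$ are the unipotent radicals of the stabilisers of flags of proper non-zero subspaces of $M$ \cite{BT}. An increasing chain of flags has the same stabiliser as its last flag $F$, and the signs of the chains ending in $F$ add up to $(-1)^{|F|}$, where $|F|$ is the number of subspaces in $F$. Therefore
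\[
w(G,M)=\sum_{(F,v)}(-1)^{|F|}z(G_{F,v}),
\]
summed over the $G$-classes of pairs of a flag $F$ and a vector $v$.

The pair $(\emptyset,0)$ contributes $|\det G|$ by (Z3). For any other pair, let $M_1$ be the smallest member of $F$, or $\langle v\rangle$ if $F$ is empty. The maps $1+f$, with $f\colon M\to M_1$ linear and zero on $M_1+\langle v\rangle$, form a normal $p$-subgroup of $G_{F,v}$. By (Z2) the pair contributes nothing unless $F$ consists of one hyperplane $M_1$ and $v\notin M_1$. These pairs form a single class, with stabiliser $\{g\in\GL(M_1):\det g\in\det G\}$. It contributes $-|\det G|$.
\end{proof}

\section{Orbits and stabilisers for some subgroups of $\GSp_4(p)$}

In this section $p\geq 5$, $V$ is a $4$-dimensional symplectic space over $\F_p$, and $G\leq\GSp(V)$. We assume that $G$ has a Sylow $p$-subgroup $U=\langle u\rangle$ of order $p$, where $u$ has a single Jordan block. Put
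\[
N=N_G(U),\quad G_0=G\cap\Symp(V),\quad n=|G:N|,\quad e=|N:U|,\quad e_0=|N\cap G_0:U|.
\]
All $n$ Sylow $p$-subgroups lie in $G_0$. So $|G|=npe$ and $|G_0|=npe_0$, and $e/e_0$ divides $p-1$.

The $U$-invariant subspaces are the spaces $V_i=\ker(u-1)^i$, of dimension $i$. In particular $V_1^\perp=V_3$ and $V_2^\perp=V_2$. The map $u-1$ induces isomorphisms between successive factors $V_i/V_{i-1}$, and $u^c-1$ induces $c$ times these isomorphisms. Hence each $g\in N$ acts on the four factors by scalars of the form
\begin{equation}\label{prog}
\xi,\quad \xi\eta,\quad \xi\eta^2,\quad \xi\eta^3,
\end{equation}
and it multiplies the symplectic form by $\xi^2\eta^3$. The map $g\mapsto(\xi,\eta)$ embeds $N/U$ in $\F_p^\times\times\F_p^\times$, where the equation $\xi^2\eta^3=1$ defines a subgroup of order $p-1$. Thus $N/U$ is abelian, $e\leq(p-1)^2$, and $e_0$ divides $p-1$.

\begin{Lemma}\label{lines}
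Distinct Sylow $p$-subgroups of $G$ stabilise distinct lines of $V$. If $p>5$, they also stabilise distinct planes.
\end{Lemma}

\begin{proof}
Suppose that a Sylow $p$-subgroup $U^*\neq U$ stabilises $V_i$, where $i\in\{1,2\}$, and put $H=\langle U,U^*\rangle\leq\Symp(V)$. If $i=1$, let $M=V_3/V_1$; then $H$ is trivial on $V_1$ and on $V/V_3$. If $i=2$, let $M=V_2$; then $V/M$ is dual to $M$. In either case the kernel of $H$ on $M$ is a normal $p$-subgroup not containing $U$, so it is trivial. Hence $H\cong\SL(M)$.

Let $\lambda$ generate $\F_p^\times$. Some element of $N_H(U)$ acts on the four factors by $1,\lambda,\lambda^{-1},1$ if $i=1$, and by $\lambda,\lambda^{-1},\lambda,\lambda^{-1}$ if $i=2$. By \eqref{prog}, the first case gives $\lambda^3=1$, which is impossible. The second gives $\lambda^4=1$, so $p=5$.
\end{proof}

Let $X$ be the set of $v\in V$ for which $G_v$ is a $p'$-group. By Lemma~\ref{lines}, a non-zero vector $v\notin X$ is fixed by exactly one Sylow $p$-subgroup, which is then normal in $G_v$. Consequently
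\begin{equation}\label{count}
|X|+n(p-1)=p^4-1\qquad\text{and}\qquad z(G,V)=z(G)+z(G,X).
\end{equation}

\begin{Proposition}\label{upper}
A non-trivial $p'$-element of $G$ fixes at most $p^2$ vectors, and
\[
z(G,X)\leq |X|+(p^2+p-2)(p^2-1).
\]
\end{Proposition}

\begin{proof}
Let $0\neq v\in V$. An element of $G_v$ which is trivial on $v^\perp/\langle v\rangle$ preserves the form, so it is trivial on $V/v^\perp$ and is unipotent. Hence $p'$-subgroups of $G_v$ act faithfully on the plane $v^\perp/\langle v\rangle$. Every hyperplane has the form $v^\perp$, and the first assertion follows.

Put $K=(p-1)+(p^2-1)$. A non-scalar element of $\GL_2(p)$ has centraliser of order at most $p^2-1$. So every $H\leq\GL_2(p)$ satisfies $\cl(H)=|H|^{-1}\sum_{h\in H}|C_H(h)|\leq K$. Thus $z(G_v)\leq\min\{K,|G|\}$ for $v\in X$. Only $p'$-elements fix points of $X$, so the orbit counting lemma gives $|X/G|\leq |X|/|G|+(p^2-1)$. Multiplying the two bounds gives the result.
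\end{proof}

\begin{Proposition}\label{nonempty}
The set $X$ is not empty.
\end{Proposition}

\begin{proof}
Otherwise $n=(p+1)(p^2+1)$ by \eqref{count}. This is both the number of lines and the number of totally isotropic planes of $V$.

Suppose that $p>5$. By Lemma~\ref{lines}, both of these $G$-sets are isomorphic to the set of Sylow $p$-subgroups. So each element of $G$ stabilises as many lines as totally isotropic planes. Since $n$ is even, $G_0$ contains an element $\tau\neq\pm1$ with $\tau^2=\pm1$. If $\tau$ has eigenvalues in $\F_p$, then its two eigenspaces are planes and it stabilises $2(p+1)$ lines. The eigenspaces are non-degenerate and orthogonal if $\tau^2=1$, and totally isotropic if $\tau^2=-1$. Accordingly $\tau$ stabilises $(p+1)^2$ or $p+3$ totally isotropic planes, a contradiction. So $\tau$ stabilises no line. But the quadratic form $v\mapsto(v,\tau v)$ in four variables has a zero $v\neq0$, and then $\tau$ stabilises the totally isotropic plane $\langle v,\tau v\rangle$. This is again a contradiction.

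Suppose that $p=5$. Then $|G_0|=13\cdot 60e_0$ with $e_0$ dividing $4$. A subgroup of order $13$ is irreducible on $V$, and its normaliser in $\Symp_4(5)$ has order $4(5^2+1)=8\cdot 13$. So the number of Sylow $13$-subgroups of $G_0$ is $15$, $30$, $60$, $120$ or $240$. None of these is congruent to $1$ modulo $13$.
\end{proof}

\section{Estimating weights}

In this section $p\geq5$, $S$ is a Sylow $p$-subgroup of $G_2(p)$, and $\CF$ is any saturated fusion system on $S$. We recall the structure of $S$ from \cite[Section~3]{PS18}. It has order $p^6$ and maximal class. For $1\leq i\leq 4$, its only normal subgroup of order $p^i$ is the term $Z_i$ of the upper central series. We write $Z=Z_1$ and note that $Z_4=S'=\Phi(S)$. There are two characteristic maximal subgroups $Q$ and $R$, each containing its centraliser in $S$, with the following properties.
\begin{itemize}
\item $Q$ is extraspecial of exponent $p$, and elements of $S\setminus Q$ act on $Q/Z$ with a single Jordan block.
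\item $R=C_S(Z_2)$, $Z(R)=Z_2$, $R'=\Phi(R)=Z_3$, and $R/Z_2$ is extraspecial.
\end{itemize}
By \cite[Theorem~4.2]{PS18} (see also \cite[Theorem~D]{GP}),
\begin{equation}\label{essential}
\text{an $\CF$-essential subgroup other than $Q$ and $R$ has order $p^2$.}
\end{equation}

The group $Q$ has $p^4$ linear characters, of which $p$ are $S$-stable. Its other irreducible characters have degree $p^2$. They correspond to the $p-1$ non-trivial characters of $Z$, so they are $S$-stable. Hence $\Irr(S)$ consists of $p^2$ linear characters, $p^3-1$ characters of degree $p$, and $p(p-1)$ characters of degree $p^2$, the last being non-trivial on $Z$. Also $S'=C_Q(Z_2)\cong C_p\times p^{1+2}$. Thus
\begin{equation}\label{classes}
\cl(S)=p^2+(p^3-1)+p(p-1),\qquad \cl(S')=p^3+p^2-p.
\end{equation}
Since $|R:Z(R)|=p^3$, the irreducible characters of $R$ have degree $1$ or $p$. In the notation of Lemma~\ref{cancel}, comparing degrees now gives
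\begin{equation}\label{induced}
I_Q^5=\Irr^5(S),\qquad I_Q^3=\emptyset,\qquad I_R^4=\Irr^4(S).
\end{equation}

\subsection{Reduction to $S$, $Q$ and $R$}

\begin{Lemma}\label{radical}
There are at most $p+1$ classes of $\CF$-centric-radical subgroups $P\neq S,Q$. For each of them, $P'=\Phi(P)$, the space $P/P'$ has dimension $2$ or $3$, and $\Out_\CF(P)$ acts faithfully on it as a group containing $\SL(P/P')$. Moreover $P$ is abelian unless $P=R$.
\end{Lemma}

\begin{proof}
We may take $P$ fully normalised. Note that $Z\leq P$.

Suppose that there is $x\in P\setminus Q$. It has a single Jordan block on $Q/(P\cap Q)$ and centralises $N_Q(P)/(P\cap Q)$. As $N_S(P)=PN_Q(P)$, it follows that $|N_S(P):P|=p$. So $\Out_\CF(P)$ has a non-normal Sylow $p$-subgroup of order $p$. Its normaliser is strongly $p$-embedded, and $P$ is essential. By \eqref{essential}, either $P=R$, or $P=Z\langle x\rangle$ has order $p^2$. Since $P$ is radical, $\Out_\CF(P)$ is faithful on $P/\Phi(P)$. Hence this space has dimension $2$ and $\Out_\CF(P)$ contains $\SL_2(p)$. Modulo $Z$, the $Q$-conjugates of $x$ fill the coset $xS'$. So if $|P|=p^2$, the $S$-class of $P$ is determined by the maximal subgroup $PS'$. This is not $Q$, and it is not $R$ because $Z_2\not\leq C_S(P)$. Together with $R$, we obtain at most $p$ classes.

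Suppose that $P<Q$. Then $Q$ normalises $P$ and centralises $Z$ and $P/Z$. If $Z$ were $\Aut_\CF(P)$-invariant, we would have $\Aut_Q(P)\leq O_p(\Aut_\CF(P))=\Inn(P)$, and so $Q\leq PC_S(P)=P$. Hence $P'\neq Z$. So $P$ is a maximal abelian subgroup of $Q$, elementary of order $p^3$, and $\Aut_Q(P)$ consists of all $p^2$ maps $1+f$ with $f\colon P\to Z$ linear and zero on $Z$. Let $Y$ be the span of the $\Aut_\CF(P)$-conjugates of $Z$. If $f$ is zero on $Y$, then $1+f$ centralises $Y$ and $P/Y$, so it lies in $O_p(\Aut_\CF(P))=1$. Therefore $Y=P$. Choose a basis of $P$ consisting of generators of conjugates of $Z$. Then $\Aut_\CF(P)$ contains all elementary matrices, and so it contains $\SL_3(p)$. Thus $|N_S(P):P|=p^3$, and $P=Z_3$.
\end{proof}

\begin{Proposition}\label{formula}
We have $\m_d=0$ unless $3\leq d\leq 6$, and
\begin{align*}
\m_6&=z(\Out_\CF(S),\Irr^6(S)), & \m_5&=z(\Out_\CF(Q),\Irr^5(Q)),\\
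\m_4&=z(\Out_\CF(R),\Irr^4(R)), & \m_3&=z(\Out_\CF(Q),\Irr^3(Q)).
\end{align*}
\end{Proposition}

\begin{proof}
By Lemmas~\ref{radical} and~\ref{natural}, the linear characters of a centric-radical subgroup $P\neq S,Q$ contribute zero. By Lemma~\ref{cancel}, we may include $Q$ and $R$ in the sum defining $\m_d$ whether or not they are radical. The terms which remain are $\w_S(6)$, $\w_S(5)+\w_Q(5)$, $\w_S(4)+\w_R(4)$ and $\w_Q(3)$. Now apply Lemma~\ref{cancel} and \eqref{induced}.
\end{proof}

\subsection{Results for $Q$}

Put $G=\Out_\CF(Q)$. An automorphism of $Q$ which is trivial on $Q/Z$ is inner, so $G$ is faithful on $Q/Z$. Each element of $G$ multiplies the commutator form by the scalar through which it acts on $Z$. Hence Section~3 applies to $G$, $U=\Out_S(Q)$ and the dual space $V=\Irr^5(Q)$, and we adopt its notation. We have $G_0=C_G(Z)$. By Lemma~\ref{cancel}, $E$ is abelian of order $e$, and $|C_E(Z)|=e_0$.

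\begin{Proposition}\label{Q}
The following hold.
\begin{enumerate}[\rm(a)]
\item $z(G)<p^4-p^3$.
\item $\m_5+\m_3\leq (p^4-1)+(p^2+p-2)(p^2-1)$.
\item $\m_5+\m_3\leq (p^3-1)\w$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By (Z1) and \eqref{count}, $z(G)\leq ne/p\leq (p^4-1)(p-1)/p$. This gives (a).

Put $j=|G:G_0|=e/e_0$, a divisor of $p-1$. There are $(p-1)/j$ orbits of $G$ on $\Irr^3(Q)$, each with stabiliser $G_0$. By (Z1) and \eqref{count},
\[
z(G)+\m_3\leq\Bigl(j+\frac{p-1}{j}\Bigr)\frac{ne_0}{p}\leq ne_0\leq n(p-1)=p^4-1-|X|.
\]
Since $\m_5=z(G)+z(G,X)$, adding the bound of Proposition~\ref{upper} gives (b).

For (c), note that $\m_5+\m_3=z(G,\Irr(Q))$. The stabiliser of $\mu\in\Irr(Q)$ is a $p'$-group only if $\mu\in X$. So (Z1) gives
\[
\m_5+\m_3\leq |X/G|+\sum_{\mu\in\Irr(Q)/G}(\ell(G_\mu)-1).
\]
Here $|X/G|\leq |X|/p\leq p^3-1$. The sum counts the $G$-orbits of pairs $(\mu,g)$, where $g$ is a non-trivial $p'$-element fixing $\mu$. There are $\ell(G)-1$ choices for the class of $g$. By Proposition~\ref{upper}, each $g$ fixes at most $p^2+(p-1)\leq p^3-1$ irreducible characters of $Q$. Hence $\m_5+\m_3\leq(p^3-1)\ell(G)$. Finally, $\ell(G)=z(G)+e\leq\w$ by (Z4).
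\end{proof}

\subsection{Results for $S$ and $R$}

\begin{Proposition}\label{SR}
We have $2p\leq\m_6\leq p^2e$ and $\m_4\leq p(p-1)e_0$.
\end{Proposition}

\begin{proof}
The upper bound for $\m_6$ is clear. The trivial character of $S$ contributes $e$, and the other linear characters form at least $(p^2-1)/e$ orbits. So $\m_6\geq e+(p^2-1)/e\geq 2\sqrt{p^2-1}>2p-1$.

If $R$ is not radical, then $\m_4=z(E,\Irr^4(S))$. Each of the $p(p-1)$ characters in $\Irr^4(S)$ is non-trivial on $Z$, so its stabiliser lies in $C_E(Z)$, and the bound follows.

If $R$ is radical, then $H=\Out_\CF(R)$ lies between $L=\SL_2(p)$ and $\GL_2(p)$. As $L$ is quasisimple and $\Out_S(R)$ is non-trivial on $Z_2$, the group $L$ induces $\SL(Z_2)$ on $Z_2$. Let $\mu\in\Irr^4(R)$. Its kernel contains a subgroup of order $p$ of $Z_2=Z(R)$. Replacing $\mu$ by an $L$-conjugate, we may assume that $Z\leq\ker\mu$. Since $S/Z$ has no irreducible character of degree $p^2$, the character $\mu$ is $S$-stable, and $p$ divides $|H_\mu|$. By (Z2), $z(H_\mu)=0$ unless $L\leq H_\mu$. In that case $Z_2\leq\ker\mu$, so $\mu$ is one of the $p-1$ non-linear irreducible characters of $R/Z_2$, and $z(H_\mu)\leq p-1$ by (Z3). Hence $\m_4\leq(p-1)^2$.
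\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{The case $p\geq5$}

Part (iii) follows from Proposition~\ref{formula}. Proposition~\ref{nonempty} gives $\m_5\geq z(G,X)>0$. As $S$ has irreducible characters of degree $p$, this proves (iv) and (v).

The section $Q/Z$ has rank $4$. By Proposition~\ref{Q}(a), Lemma~\ref{radical} and (Z3),
\[
\w\leq (p-1)^2+(p^4-p^3)+(p+1)(p-1)<p^4,
\]
which proves (ii). Since $e_0\leq e\leq\w$, Propositions~\ref{Q}(c) and~\ref{SR} and \eqref{classes} give
\[
\m\leq\bigl(p^2+(p^3-1)+p(p-1)\bigr)\w=\cl(S)\,\w.
\]
By Propositions~\ref{Q}(b) and~\ref{SR},
\begin{align*}
\m-\m_6&\leq (p^4-1)+(p^2+p-2)(p^2-1)+p(p-1)^2=2p^4+2p^3-5p^2+1\\
&\leq 2p\,(p^3+p^2-p-1)\leq \m_6\,(\cl(S')-1).
\end{align*}
This proves (vi). As $\m_6<p^4$, it also shows that $\m<4p^4<|S|$, which is (i). \qed

\subsection{The case $p=3$}

Let $\Gamma=G_2(3)$. By \cite[Theorem~1.1]{PS18}, $\CF$ is the fusion system of $\Gamma$ or of $\Aut(\Gamma)=\Gamma.2$. We use the standard description of these groups in \cite{Ca}. Let $x_1,\dots,x_6\in S$ generate the root subgroups for the positive roots $\beta$, $\gamma$, $\beta+\gamma$, $2\beta+\gamma$, $3\beta+\gamma$, $3\beta+2\gamma$. In characteristic $3$, the only non-trivial commutators $[x_i,x_j]$ with $i<j$ are
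\[
[x_1,x_3]=x_4^{\pm1},\qquad [x_2,x_5]=x_6^{\pm1},\qquad [x_1,x_2]\in x_3^{\pm1}x_5^{\pm1}\langle x_4,x_6\rangle.
\]
The unipotent radicals of the two maximal parabolic subgroups containing $S$ are $Q=\langle x_i:i\neq1\rangle$ and $R=\langle x_i:i\neq2\rangle$. They are not conjugate in $\Gamma$, and a graph automorphism normalising $S$ interchanges them. By the Borel--Tits theorem \cite{BT}, the centric-radical subgroups of either system are $S$, $Q$ and $R$. In both systems $G=\Out_\CF(Q)$ is the Levi subgroup $\GL_2(3)$. Put $L=\SL_2(3)$ and $U=\Out_S(Q)$. The torus $T=\Out_\Gamma(S)\cong C_2\times C_2$ is the diagonal subgroup of $G$, and it acts on the $x_i$ through the roots. The relations give
\[
Q'=\langle x_6\rangle,\quad R'=\langle x_4\rangle,\quad |S'|=27,\quad Q=\langle x_2,x_5\rangle\times M,
\]
where $\langle x_2,x_5\rangle\cong 3^{1+2}$ and $M=\langle x_3,x_4\rangle$ is $G$-invariant and is a natural module for $L$. In particular $\w_Q(d)=0$ unless $d\in\{4,5\}$.

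\begin{Lemma}\label{three}
We have $\w_Q(4)=0$, $z(G,\Irr^5(Q))=6$ and $\w_Q(5)\leq0$.
\end{Lemma}

\begin{proof}
The $G$-set $\Irr^4(Q)$ is the product of $\Irr(M)$ and the set of two non-trivial characters of $\langle x_6\rangle$. These two are fixed by $L$ and interchanged by $T$. So \eqref{two} and Lemma~\ref{natural} give $\w_Q(4)=w(L,\Irr(M))=0$.

The central involution of $G$ inverts $x_2,\dots,x_5$, so it acts as $-1$ on $V=\Irr^5(Q)\cong\F_3^4$. Hence $G_v\cap L$ has order $1$ or $3$ for $0\neq v\in V$. The fixed space of $U$ is the plane $\Irr(Q/S')$. Thus the four Sylow $3$-subgroups fix $32$ non-zero vectors in all, and these contribute nothing by (Z2). The other $48$ non-zero vectors have stabilisers of order at most $2$.

A non-central involution $t\in T$ is conjugate to $-t$, so it fixes $8$ non-zero vectors. If one of them is fixed by a Sylow $3$-subgroup, then $t$ normalises that subgroup, which is therefore one of the two $N_G(T)$-conjugates of $U$. Now $T$ acts faithfully on $Q/S'$, through $\gamma$ and $\beta+\gamma$. So $t$ fixes at most $2+2$ of the $32$ vectors, and it fixes one of the other $48$. These must then form two orbits of length $24$, and $z(G,V)=z(G)+2+2=6$.

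Finally, $|I_Q^5|=(81-9)/3=24$, so $T$ has at least $6$ orbits on $I_Q^5$. Lemma~\ref{cancel}, applied to the fusion system of $\Gamma$, gives $\w_Q(5)=6-z(T,I_Q^5)\leq 0$.
\end{proof}

By symmetry the lemma also holds for $R$. Suppose first that $\CF$ is the fusion system of $\Gamma$, so that $E=T$. For $d\neq5$ we have $\m_d=\w_S(d)\geq0$, while
\[
\m_5=z(T,\Irr^5(S))+12-z(T,I_Q^5)-z(T,I_R^5)\geq 12-z(T,I_Q^5\cap I_R^5).
\]
A character in $I_Q^5\cap I_R^5$ is a character of degree $3$ of $S/Q'R'$. This group has order $81$ and has $27$ linear characters, so there are at most $6$ such characters. Each is non-trivial on the central subgroup $S'/Q'R'$ of order $3$, on which $T$ acts through $\beta+\gamma$. So its stabiliser in $T$ has order at most $2$, and each orbit contributes at most its length. Hence $\m_5\geq 6$.

Suppose next that $\CF$ is the fusion system of $\Aut(\Gamma)$. Then $Q$ and $R$ are conjugate, $|E:T|=2$, and $\m_d=z(E,\Irr^d(S))+\w_Q(d)$. A subgroup of index $2$ in a group $H$ has at most $2\cl(H)$ classes, so $z(T,Y)\leq 2z(E,Y)$ for every finite $E$-set $Y$. Thus $\m_d$ is at least half of its value for $\Gamma$. In both cases, then, all $\m_d$ are non-negative and $\m_5>0$. Since $\Irr^5(S)\neq\emptyset$, parts (iii), (iv) and (v) follow.

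It remains to prove the upper bounds. Identify $E$ with a complement to $\Inn(S)$ in $\Aut_\CF(S)$. By Lemma~\ref{three} and Clifford theory for coprime extensions,
\[
\m\leq z(E,\Irr(S))=\cl(S\rtimes E),\qquad \m_6=\cl((S/S')\rtimes E).
\]
For a normal subgroup $K$ of a finite group $H$, Nagao's inequality states that $\cl(H)\leq\cl(K)\cl(H/K)$ (see \cite{Ga}). Take $H=S\rtimes E$ and $K=S$ or $S'$. Since $\cl(E)\leq\w$, we obtain (vi).

If $E\neq T$, then $E$ interchanges the distinct subgroups $C_T(S/Q)$ and $C_T(S/R)$, so it is non-abelian of order $8$. Hence $\cl(E)\leq5$ in both cases. So $\w\leq 5+2+2$, and (ii) holds because $Q/Q'$ has rank $4$. Finally $\cl(S)\leq 27+(729-27)/9=105$, so $\m\leq 5\cdot105<|S|$. This is (i), and the proof of Theorem~\ref{main} is complete. \qed

\end{document}
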